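\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lsw}{\lambda_{SW}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\PD}{PD}

\begin{document}
\title[A Short Proof of the Fiber Sum Formulae]{A Short Proof of the Fiber Sum Formulae for the Casson-Seiberg-Witten Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma showed that the Casson-Seiberg-Witten invariant of an integral homology $S^1\times S^3$ adds under fiber sums along tori and along curves. We give a simpler proof. For curves we use a degree argument, with no Floer theory and no gluing theorem for moduli spaces. A fiber sum along tori is one torus surgery away from a fiber sum along curves, and the formula for tori then follows with the help of earlier surgery and product formulae.
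\end{abstract}

\maketitle

\section{Introduction}

Casson's invariant of homology $3$-spheres adds under connected sum and under splicing \cite{BN,FM}. By a theorem of Lim \cite{Lim} it is a count of monopoles plus a spectral correction. Mrowka, Ruberman and Saveliev \cite{MRS} carried this description one dimension up, to an invariant $\lsw(X)$ of a smooth oriented integral homology $S^1\times S^3$ with a chosen generator $1_X\in H^1(X;\Z)$. Ma \cite{Ma2} showed that both additivity properties persist. The purpose of this paper is to give a simpler proof of Ma's two theorems.

Let $X_1$ and $X_2$ be two such manifolds, and let $\T_i\subset X_i$ be embedded tori for which $H_1(\T_i)\to H_1(X_i)$ is onto. The boundary of the exterior of $\T_i$ carries a meridian $\mu_i$, a longitude $\lambda_i$ which is null-homologous in the exterior, and a third basis curve $\gamma_i$ with $1_{X_i}(\gamma_i)=1$. Gluing the exteriors by
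\begin{equation}\label{glue}
\mu_1=\lambda_2,\qquad \lambda_1=\mu_2,\qquad \gamma_1=\gamma_2
\end{equation}
produces a homology $S^1\times S^3$, the fiber sum $X_1\#_{\T}X_2$.

\begin{thm}[Ma]\label{tori}
For every fiber sum along tori,
\[
\lsw(X_1\#_{\T}X_2)=\lsw(X_1)+\lsw(X_2).
\]
\end{thm}

One may instead start from framed embedded circles $\gamma_i\subset X_i$ with $1_{X_i}(\gamma_i)=1$. Their exteriors have boundary $S^1\times S^2$, and their union is the fiber sum $X_1\#_\gamma X_2$.

\begin{thm}[Ma]\label{curves}
For every fiber sum along curves,
\[
\lsw(X_1\#_{\gamma}X_2)=\lsw(X_1)+\lsw(X_2).
\]
\end{thm}

For products $X_i=S^1\times Y_i$ these statements contain the splicing and connected sum formulae for Casson's invariant.

The proof in \cite{Ma2} runs through monopole Floer theory \cite{KM}. It lists the blown-up critical points on $T^3$ and $S^1\times S^2$, computes their gradings, and counts the moduli spaces asymptotic to them. It then applies the gluing and generic metric theorems of \cite{LRS}, and the end-periodic excision theorem of \cite{Ma1}.

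We prove Theorem \ref{curves} first, from the definition of $\lsw$. Solving the curvature equation turns the monopole equations into one equation $y+K(\theta,y)=0$ with $K$ compact and cubic, and the monopole count into a degree. When the neck is stretched, $K$ converges uniformly on bounded sets to a direct sum, and the degree of a direct sum is the sum of the degrees. The correction terms are compared by rotating two necks into each other.

Theorem \ref{tori} is then a corollary. The manifold $X_1\#_\T X_2$ contains a torus on which one surgery gives a fiber sum along curves. We measure the effect of this surgery by three published results, stated in Section \ref{quoted}: the wall-crossing formula \cite{LL,OT}, Taubes' product formula \cite{T2}, and Ma's surgery formula \cite{Ma1}, which precedes \cite{Ma2} and does not use it. Analysis on ends modeled on $T^3$ enters through the last two, and we do not reprove them. Neither treats $\lsw$ of a union of two arbitrary exteriors: the product formula concerns manifolds with $b^+>0$, and the surgery formula concerns the fillings of a single exterior.

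Several ideas are borrowed. The surgery description is $S^1$ times a known description of splicing; see Karakurt-Lidman-Tweedy \cite[Lemma 2.1]{KLT} and Baldwin-Sivek \cite[Section 3]{BS}. Treating the monopole count as a degree is in the spirit of Bauer-Furuta \cite{BF}, and rotating necks is the device of Bauer \cite{B}, needed here only for a linear operator. The patching of right inverses is the usual one \cite{D}, and the Fourier transform on periodic ends is due to Taubes \cite{T1}.

Section \ref{pre} contains the definitions and the quoted results. Sections \ref{count} and \ref{index} treat the two terms of $\lsw$ for a sum along curves. Section \ref{pass} passes from curves to tori.

\section{Preliminaries}\label{pre}

\subsection{The Casson-Seiberg-Witten Invariant}
We recall the definition from \cite{MRS}. Choose a spin structure on $X$, a metric $g$, an imaginary $1$-form $\beta$, and a map $f:X\to\R/2\pi\Z$ representing $1_X$. Let $W^\pm$ be the spinor bundles, $\rho$ the Clifford multiplication, and $D^+$ the spin Dirac operator. If a spin$^c$ connection is written as the spin connection plus $\beta+a$, the perturbed monopole equations are
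\begin{equation}\label{sw}
d^+a=q(\phi),\qquad \bigl(D^++\rho(\beta+a)\bigr)\phi=0,
\end{equation}
where $q(\phi)=\rho^{-1}(\phi\phi^*)_0$. The Weitzenb\"ock formula shows that a solution satisfies
\begin{equation}\label{weitz}
\Delta|\phi|^2+\tfrac12\,\mathrm{scal}\,|\phi|^2+|\phi|^4\le C|d\beta|\,|\phi|^2 .
\end{equation}
For $\theta\in\R$ put $D_\theta=D^++\rho(\beta+i\theta\,df)$. These operators have index zero, and $D_{\theta+1}=e^{-if}D_\theta e^{if}$. The pair $(g,\beta)$ is \emph{regular} if all $D_\theta$ are invertible and all solutions with $\phi\neq0$ are nondegenerate. For any $g$, a generic $\beta$ gives a regular pair. The gauge classes of solutions with $\phi\ne0$ then form a finite set $\mathcal M$, oriented by $1_X$.

Cut $X$ along a connected hypersurface $Y$ dual to $1_X$ to get a cobordism $W$. Choose a compact spin manifold $Z$ bounded by $Y$, and extend $g$ and $\beta$ over $Z_+=Z\cup W\cup W\cup\cdots$. If all $D_\theta$ are invertible, then $D^++\rho(\beta):L^2_1\to L^2$ is Fredholm on $Z_+$, and
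\[
\omega(X,g,\beta)=\ind_\C\bigl(D^++\rho(\beta)\bigr)+\sigma(Z)/8
\]
does not depend on the auxiliary choices. It is locally constant in $\beta$. The invariant is
\[
\lsw(X)=\#\mathcal M-\omega(X,g,\beta),
\]
for any regular pair. Both terms vanish for the standard metric on $S^1\times S^3$ with $\beta=0$.

\subsection{Fiber Sums and Surgeries}\label{setup}

\subsubsection{Tori}
By a \emph{pair} $(X,\T)$ we mean a manifold and a torus as in the introduction, with a basis $\mu,\lambda,\gamma$. We take this basis to be positively oriented on the boundary of the tubular neighborhood. This loses nothing: the two bases in \eqref{glue} have the same orientation, and reversing $\lambda_1$ and $\mu_2$ changes both orientations without changing the gluing.

Let $E$ be the exterior of $\T$. By the exact sequence of $(X,E)$, the group $H_1(E)$ is free on $\mu$ and $\gamma$, and $H_2(E)$ is free on the boundary torus $F=\mu\times\gamma$. The torus $\lambda\times\gamma$ is null-homologous in $E$. For a primitive class $\alpha\in H_1(\partial E)$ let $E(\alpha)$ be the filling by $D^2\times T^2$ in which $\alpha$ bounds the disk. Thus $H_1(E(\alpha))=H_1(E)/\langle\alpha\rangle$. We write
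\[
X(n)=E(\mu+n\lambda),\qquad X^0=E(\lambda).
\]
Each $X(n)$ is a homology $S^1\times S^3$. Here, as for both fiber sums, the preferred generator of $H^1$ is the one taking the value $1$ on $\gamma$.

\subsubsection{Curves}
By a \emph{piece} $M$ we mean the exterior of a framed circle $\gamma\subset X$ with $1_X(\gamma)=1$. It has the homology of $N=S^1\times D^3$, which is itself a piece. Give $V=S^1\times S^2$ a product metric with $\mathrm{scal}=2$, and fix a spin structure on $V$; it extends uniquely over each piece. On each piece choose a metric which is a product near $\partial M=V$, and take $f$ to be the projection to $S^1$ there. A form $\beta$ supported in the interior will be chosen in Lemma \ref{linear}.

Two pieces $M,M'$ are glued by the identity of $S^1$ times a reflection of $S^2$. Inserting a neck gives
\[
X_T=M\cup\bigl([0,2T]\times V\bigr)\cup M',
\]
which inherits a spin structure and the data $g,f,\beta$. So do $M_o=M\cup([0,\infty)\times V)$ and $X_o=M_o\sqcup M'_o$.

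\subsection{Seiberg-Witten Theory of the $0$-Surgery}\label{quoted}
This subsection is used only in Section \ref{pass}.

Let $(X,\T)$ be a pair. The manifold $X^0$ has $H_1=\Z^2$ and Euler characteristic zero. The torus $F$ has square zero, and it has intersection number $\pm1$ with a surface obtained by capping $\lambda$ on both sides. Hence $b^+=b^-=1$. Moreover $X^0$ is spin. Indeed, the four spin structures of $E$ restrict to all four spin structures on $T^3$ of one fixed type along $\lambda$. Since $\sigma(E)=0$, Rohlin's theorem excludes the Lie group structure, so this type is the bounding one. Let $\s_k$ be the spin$^c$ structure with $c_1=2k\PD[F]$.

Write $\SW^\pm$ for the invariants of $X^0$ in its two chambers, and $\SW^0$ for the invariant defined by small perturbations.

\begin{thm}[Wall crossing \cite{LL,OT}]\label{wall}
On a closed oriented $4$-manifold with $b^+=1$ and $b_1=2$, let $a,b$ be an integral basis of $H^1$. If the moduli space of $\s$ has expected dimension zero, then
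\[
\SW^+(\s)-\SW^-(\s)=\pm\tfrac12\int c_1(\s)\smile a\smile b,
\]
with a sign independent of $\s$.
\end{thm}

For $\s_k$ this difference is $\pm k$, and the chamber of small perturbations depends only on the sign of $k$. Label the chambers so that $\SW^0(\s_k)$ equals $\SW^+(\s_k)$ for $k\le0$ and $\SW^-(\s_k)$ for $k\ge0$. Choose the homology orientation of $X^0$ for which the difference is $+k$. Put
\[
p_\T(z)=\sum_k\SW^0(\s_k)z^k,\qquad w(z)=\frac{z}{(1-z)^2}.
\]
The first is a Laurent polynomial, by the usual a priori bound. By Theorem \ref{wall},
\begin{equation}\label{rational}
\sum_k\SW^\pm(\s_k)z^k=p_\T(z)+w(z),
\end{equation}
where the right side is expanded at $0$ or at $\infty$ respectively. Reversing $F$ only replaces $z$ by $z^{-1}$.

No other spin$^c$ structure has $\SW^0(\s)\ne0$. Such an $\s$ would have $c_1[F]\ne0$ and, for dimension reasons, $c_1^2\ge0$, so its chamber of small perturbations would be the same for all metrics. But there are no solutions once the square-zero torus $F$ is surrounded by a long flat neck \cite{KM0}. Thus $p_\T(1)=\sum_\s\SW^0(\s)$.

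\begin{thm}[Surgery formula {\cite[Theorem 1.1]{Ma1}}]\label{surgery}
For each pair $(X,\T)$ there is an integer $s=\pm\sum_\s\SW^0(X^0,\s)$ such that $\lsw(X(n))=\lsw(X)+ns$ for all $n\in\Z$.
\end{thm}

We will not need to know the sign.

\begin{thm}[Product formula {\cite[Theorem 1.1]{T2}}]\label{product}
A compact connected oriented $4$-manifold $E$ with boundary $T^3$, together with a class $\varpi\in H^2(E;\R)$ which is nonzero on the boundary, determines up to sign a series $\SW_E$ in a completion of the group ring of $H^2(E,\partial E;\Z)$. Suppose that $E\cup_{T^3}E'$ is closed with $b^+=1$, and that the classes $\varpi$ on the two sides are restrictions of one class. Then the series $\sum_\s\SW(\s)\,c_1(\s)$ of the union, in the chamber determined by $\varpi$, is up to sign the product of the images of $\SW_E$ and $\SW_{E'}$.
\end{thm}

The series of $D^2\times T^2$ is $x/(1-x^2)$, where $x$ is dual to the core torus \cite[Section 1]{T2}.

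\section{Counting Irreducible Monopoles}\label{count}

This section shows that the monopole count on $X_T$ is a sum of contributions from the two pieces.

\begin{prop}\label{maincount}
One can assign to each piece $M$ a perturbation $\beta$ and an integer $n(M)$ so that, for any two pieces $M,M'$ and all large $T$, the operators $D_\theta$ on $X_T$ are invertible and
\[
\lsw(X_T)=n(M)+n(M')-\omega(X_T,g,\beta).
\]
\end{prop}

\subsection{The Count as a Degree}
Let $\E$ be the space of $L^6$ sections of $W^-$, possibly with a weight. The group $\Gamma=S^1\times\Z$ acts isometrically on $\E$ by $y\mapsto\zeta e^{-inf}y$, and on $\R$ by $\theta\mapsto\theta+n$. Call a smooth equivariant map $K:\R\times\E\to\E$ \emph{cubic} if it takes bounded sets to precompact sets, if $\|K(\theta,y)\|\le C\|y\|^3$, and if $\|y\|$ is bounded on the solutions of
\begin{equation}\label{fixed}
y+K(\theta,y)=0.
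\end{equation}
The solutions with $y\ne0$ then lie in a shell $\Omega=\{R^{-1}<\|y\|<R\}\subset\R\times\E$, on which $\Gamma$ acts freely. The left side of \eqref{fixed} is a Fredholm section of index zero over $\Omega/\Gamma$, with compact zero set. Let $\deg K$ be its Euler number, the signed count of zeros after a small compact perturbation.

The signs are defined as follows. The linearization $\R\times\E\to\E$ differs from the projection by a compact operator, so $\partial_\theta$ orients its determinant line. At a nondegenerate zero this line is tangent to the $S^1$-orbit, and we compare the two orientations. As for the Leray-Schauder degree, the count in $\Omega$ is unchanged by compact equivariant homotopies having no solutions on $\partial\Omega$.

\begin{lem}\label{sum}
If $K$ and $K'$ are cubic, then $\deg(K\oplus K')=\deg K+\deg K'$, where the two summands share the variable $\theta$.
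\end{lem}

\begin{proof}
Perturb each map, away from $y=0$, so that its nonzero solutions are nondegenerate. They occur at finitely many values of $\theta$ modulo $\Z$. Translate the variable $\theta$ in $K'$ until the two sets of values are disjoint. During these homotopies the nonzero solutions for the direct sum stay in a fixed shell. At the end they have the form $(\theta,y,0)$ or $(\theta,0,y')$. At each of them the linearization is that of one summand plus the identity of the other space, so the signs are preserved.
\end{proof}

Suppose that each $D_\theta$ has an inverse $P_\theta:L^6\to L^6_1$, and that $G:L^6\to L^6_1$ is a bounded right inverse of $d^+$. Define
\begin{equation}\label{K}
K(\theta,y)=\rho\bigl(Gq(\phi)\bigr)\phi,\qquad\text{where }\phi=P_\theta y.
\end{equation}

\begin{lem}\label{degree}
On a homology $S^1\times S^3$ with all $D_\theta$ invertible, $K$ is cubic for any choice of $G$. With a universal choice of the overall sign of $\deg$,
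\[
\lsw(X)=\deg K-\omega(X,g,\beta).
\]
\end{lem}

\begin{proof}
On a closed manifold $d^+a=0$ implies $da=0$. So every imaginary $1$-form $a$ is uniquely the sum of $Gd^+a$, a form $i\theta\,df$, and an exact form. Gauging away the exact form leaves $\Gamma$ as the gauge group. The first equation of \eqref{sw} now says $a=Gq(\phi)+i\theta\,df$, and the second becomes \eqref{fixed}. Solutions are smooth after a gauge transformation, so \eqref{weitz} bounds $\sup|\phi|$, and hence $\|y\|$. The other conditions on $K$ hold because $L^6_1$ is closed under products and embeds compactly in $L^6$.

For a regular pair this identifies $\mathcal M$ with the zero set in $\Omega/\Gamma$, preserving nondegeneracy. One orients $\mathcal M$ by deforming the linearized equations through compact perturbations to $(d^*+d^+)\oplus D_\theta$, and then using $1_X$ and the complex orientation. Once the invertible blocks are removed, this is our deformation to the projection, with $\partial_\theta$ corresponding to $1_X$. So $\#\mathcal M=\deg K$, up to a universal sign which we absorb into $\deg$.

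In general, move $\beta$ slightly to make the pair regular. The bounds above are locally uniform in $\beta$, so neither $\deg K$ nor $\omega$ changes.
\end{proof}

\subsection{Linear Theory on a Piece}
On $M_o$, $X_o$ or $X_T$, let $\tau$ be the distance to the union of the pieces. Fix a small $\delta\in(0,\frac12)$, and let $L^6_{k,\delta}$ be the space with norm $\|\psi\|_k=\|e^{\delta\tau}\psi\|_{L^6_k}$, for $k=0,1$. From now on constants are independent of $T$, and of $\theta\in[0,1]$. The Sobolev inequality gives
\begin{equation}\label{sob}
|\psi|\le Ce^{-\delta\tau}\|\psi\|_1 .
\end{equation}
We use the standard theory of elliptic operators of the form $\partial_t+B$ on a cylindrical end, with $B$ self-adjoint \cite{LM}. Such an operator is Fredholm when the weight is not an eigenvalue of $B$. Its kernel and cokernel do not depend on the Sobolev exponent, and do not change while the weight avoids the eigenvalues.

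\begin{lem}\label{linear}
Let $M$ be a piece.
\begin{enumerate}
\item[\upshape(i)] There is a smooth $\beta$ supported in the interior of $M$ such that every $D_\theta$ on $M_o$ is invertible, both as a map $L^2_1\to L^2$ and as a map $L^6_{1,\delta}\to L^6_{0,\delta}$.
\item[\upshape(ii)] The operator $d^+:L^6_{1,\delta}\to L^6_{0,\delta}$ on $M_o$ has a bounded right inverse $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Here $B^2\ge\frac12$ by the Lichnerowicz formula. So $D_\theta$ is Fredholm with index independent of $\beta$ and $\theta$, and it is enough to work in $L^2$. The index is zero by \cite{APS}, because $\sigma(M)=0$ and the reflection of $S^2$ forces the eta invariants of $V$ to vanish.

Let $\beta$ range over the $C^k$ forms supported in a fixed ball. The equation $D_\theta\phi=0$, for triples $(\beta,\theta,\phi)$ with $\|\phi\|_{L^2}=1$, is cut out transversely. Indeed, $b\mapsto\rho(b)\phi(x)$ is onto $W^-_x$ wherever $\phi(x)\ne0$. By unique continuation for $\phi$, a cokernel element orthogonal to all $\rho(b)\phi$ vanishes on an open set, and by unique continuation again it is zero. The space of these triples modulo $S^1$ projects to the space of $\beta$ with index $1-1-1=-1$. By the Sard-Smale theorem a generic $\beta$ is not in the image. Invertibility for all $\theta\in[0,1]$ is an open condition, so we may take $\beta$ smooth.

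(ii) The operator $d^*+d^+$ is Fredholm for small $\delta>0$. So $d^+$ has closed range and a right inverse modulo finite rank, and it suffices to show that a self-dual form $\eta$ annihilating its range is zero.

Such a form is closed and grows at most like $e^{\delta t}$. On the end, $\eta=*\alpha+dt\wedge\alpha$ with $d^*\alpha=0$ and $\partial_t\alpha=*d\alpha$. Expanding in eigenforms of $*d$ shows, for small $\delta$, that $\alpha$ converges exponentially to a harmonic form $c\,df$. Since $S^2$ is null-homologous in $M$, we have $\int_{S^2}\eta=0$, and so $c=0$. Since $H^2(M)=0$, we can write $\eta=d\xi$. Taking $\eta$ real, we get
\[
\int_{\tau\le t}|\eta|^2=\int_{\{t\}\times V}\xi\wedge d\xi\le C\int_{\{t\}\times V}|\eta|^2\longrightarrow0 .
\]
The inequality holds because the middle term is unchanged when a closed form on $V$ is added to $\xi$.
\end{proof}

Fix $\beta$ and $G$ for each piece. Formula \eqref{K} defines maps $K_M$ on $M_o$ and $K_o=K_M\oplus K_{M'}$ on $X_o$, with $\E=L^6_{0,\delta}$. They take bounded sets to precompact sets, since a product of two elements of $L^6_{1,\delta}$ lies in $L^6_{1,2\delta}$, which embeds compactly in $L^6_{0,\delta}$.

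\subsection{Stretching the Neck}
Regard the part $\tau<2T$ of each component of $X_o$ as a subset of $X_T$. Given a section on $X_o$, cut off each of its two components between $\tau=2T-2$ and $\tau=2T-1$, and add the results on $X_T$. Call this map $r$. Given a section on $X_T$, split it by a partition of unity which varies only on $[T-1,T+1]\times V$, and regard the two parts as a section on $X_o$. Call this map $\iota$. Both maps are uniformly bounded in our norms, both commute with multiplication by $e^{if}$, and $r\iota=1$.

\begin{lem}\label{estimates}
Let $L$ be $d^+$ or $D_\theta$, and let $\psi\cdot\psi'$ denote Clifford multiplication or the bilinear form associated with $q$. For sections $\psi,\psi'$ on $X_o$,
\begin{align}
\|Lr\psi-rL\psi\|_0&\le Ce^{-\delta T}\|\psi\|_1,\label{e1}\\
\|\iota(r\psi\cdot r\psi')-\psi\cdot\psi'\|_0&\le Ce^{-\delta T}\|\psi\|_1\|\psi'\|_1.\label{e2}
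\end{align}
\end{lem}

\begin{proof}
The first difference comes from the derivatives of the cutoffs. On their supports $\tau\ge2T-2$ in $X_o$, while $\tau\le2$ in $X_T$. This gives \eqref{e1}.

For \eqref{e2} let $\psi,\psi'$ have norm one. Where $\tau\le T-1$, the difference equals
\[
(r\psi-\psi)\cdot r\psi'+\psi\cdot(r\psi'-\psi').
\]
The factors in parentheses come from the region $\tau\ge T$ of the other component, so they are pointwise $O(e^{-\delta T})$ by \eqref{sob}. Where $\tau\ge T-1$, each of the two terms of \eqref{e2} has, by \eqref{sob}, a factor which is pointwise $O(e^{-\delta T})$ on the support of that term. In every case the remaining factor is bounded in $\|\cdot\|_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maincount}]
Write $\approx$ for equality up to $O(e^{-\delta T})$, uniformly on bounded sets.

\emph{Convergence.} By \eqref{e1}, $d^+rG\iota\approx1$ and $D_\theta rP_\theta\iota\approx1$. For large $T$ a Neumann series gives uniformly bounded right inverses $G_T\approx rG\iota$ and $P_{T,\theta}\approx rP_\theta\iota$ on $X_T$. Since $D_\theta$ has index zero, $P_{T,\theta}$ is its inverse, and \eqref{e1} gives $P_{T,\theta}\,r\approx rP_\theta$.

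Let $K_T$ be the map \eqref{K} built from these operators, and put $\widehat K_T(\theta,y)=\iota K_T(\theta,ry)$. In the splitting $L^6_{0,\delta}(X_o)=\im\iota\oplus\ker r$ this map is $K_T\oplus0$, so $\deg\widehat K_T=\deg K_T$. Put $\psi=P_\theta y$ and $a=Gq(\psi)$. Using \eqref{e2} twice, we find
\[
P_{T,\theta}\,ry\approx r\psi,\qquad G_Tq(r\psi)\approx rG\iota q(r\psi)\approx ra,\qquad \iota\bigl(\rho(ra)r\psi\bigr)\approx\rho(a)\psi .
\]
Therefore $\widehat K_T\approx K_o$.

\emph{Bounds.} A solution of \eqref{fixed} for $K_T$ or $K_o$ gives a solution of \eqref{sw}, with $\phi\to0$ at infinity in the second case. The maximum principle applied to \eqref{weitz} gives $|\phi|^2\le C_0$. On the neck or the ends we have $\Delta|\phi|^2+|\phi|^2\le0$. Comparison with $C_0(e^{-t}+e^{t-2T})$, respectively $C_0e^{-t}$, gives $|\phi|^2\le2C_0e^{-\tau}$. As $\delta<\frac12$, both $\|\phi\|_0$ and $\|q(\phi)\|_0$ are uniformly bounded. By \eqref{fixed}, \eqref{K} and \eqref{sob}, so is
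\[
\|y\|_0\le C\|q(\phi)\|_0\|\phi\|_0 .
\]
Thus $K_M$ and $K_{M'}$ are cubic. The constant in the cubic estimate is also uniform, so one shell $\Omega$ contains the nonzero solutions for $K_o$ and for all $\widehat K_T$.

\emph{Degrees.} By compactness of $K_o$, the norm of $y+K_o(\theta,y)$ has a positive lower bound on $\partial\Omega$. So for large $T$ the linear homotopy from $K_o$ to $\widehat K_T$ has no solutions on $\partial\Omega$. By Lemma \ref{sum},
\[
\deg K_T=\deg K_o=\deg K_M+\deg K_{M'}.
\]
Set $n(M)=\deg K_M$ and apply Lemma \ref{degree}.
\end{proof}

\section{Comparing Index Correction Terms}\label{index}

Take four pieces $A_1,A_2,B_1,B_2$, with the data chosen above. Let $X_{ij}$ be the manifold $X_T$ formed from $A_i$ and $B_j$, and let $\omega_{ij}$ be its correction term. The following statement is an instance of the excision principle of \cite{Ma1}. It has a short direct proof.

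\begin{prop}\label{mainindex}
For all large $T$ we have $\omega_{11}+\omega_{22}=\omega_{12}+\omega_{21}$.
\end{prop}

\begin{proof}
We begin with a uniform bound. On $X_{ij}$ choose functions with $\chi_1^2+\chi_2^2=1$ and $|d\chi_k|\le C/T$, where $\chi_1$ vanishes near $B_j$ and $\chi_2$ vanishes near $A_i$. Lemma \ref{linear}(i) gives, in $L^2$ norms,
\[
\|\phi\|^2=\sum_k\|\chi_k\phi\|^2\le C\sum_k\|D_\theta(\chi_k\phi)\|^2\le C'\|D_\theta\phi\|^2+C'T^{-2}\|\phi\|^2 .
\]
So for large $T$ each $D_\theta$, and likewise its adjoint, is bounded below by a constant $c>0$ independent of $T$ and $\theta$. The Fourier transform over the deck group writes $D^++\rho(\beta)$ on the infinite cyclic cover as the direct integral of the $D_\theta$. The same lower bounds therefore hold on the cover.

Next we choose the end-periodic manifolds. For each piece $M$, form $Z_+$ for the closed manifold $M\cup N$, using a hypersurface $Y$ which meets $N$ in one disk $\{pt\}\times D^3$. Remove the lift $[0,\infty)\times D^3$ of $N$, together with an adjacent half-ball in $Z$. What remains is a manifold $Q(M)$ with boundary $U=D^3\cup([0,\infty)\times S^2)$. Arrange that near $U$ the form $\beta$ vanishes and the metric is a product, with the same $O(3)$-invariant metric on $U$ for all pieces. Then
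\[
Z_{ij}=Q(A_i)\cup\bigl([0,2T]\times U\bigr)\cup Q(B_j)
\]
is an end-periodic manifold for $X_{ij}$. Its compact part is the boundary sum of the manifolds $Z$ chosen for $A_i$ and $B_j$. Hence the signature terms cancel from the desired identity. It remains to compare the indices of the perturbed Dirac operators $D$ on $Z_{11}\sqcup Z_{22}$ and $D'$ on $Z_{12}\sqcup Z_{21}$.

Each union has two necks, labeled by $i$, and a spinor on the necks is a pair of spinors on $[0,2T]\times U$. Choose a smooth path $h:[0,1]\to\mathrm U(2)$ which is the identity near $0$ and exchanges the two coordinates near $1$. Let $\Phi$ be the identity on the four manifolds $Q$, and $h(t/2T)$ on the necks. It identifies spinors on the first union with spinors on the second, and
\[
\Phi^{-1}D'\Phi=D+H,
\]
where $H$ has order zero and $|H|\le C/T$. Take $T$ so large that $C/T<c$. For $u\in[0,1]$, the operator $D+uH$ and its adjoint are then bounded below on spinors supported in the periodic ends. Together with the elliptic estimate on the remaining compact set, this shows that $D+uH$ is Fredholm. Hence $\ind D=\ind D'$.
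\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $A_1$ and $B_2$ be the exteriors of $\gamma_1$ and $\gamma_2$, and let $A_2=B_1=N$. Then $X_{11}=X_1$, $X_{22}=X_2$, $X_{12}=X_1\#_\gamma X_2$ and $X_{21}=S^1\times S^3$. Propositions \ref{maincount} and \ref{mainindex} give
\[
\lsw(X_1)+\lsw(X_2)=\lsw(X_1\#_\gamma X_2)+\lsw(S^1\times S^3),
\]
and the last term is zero.
\end{proof}

\section{Passing from Curves to Tori}\label{pass}

Let $X=X_1\#_\T X_2=E_1\cup E_2$. Write the common boundary as $T^2\times S^1$, where $S^1$ is the curve $\gamma$ and $T^2$ is spanned by $\mu_1=\lambda_2$ and $\lambda_1=\mu_2$. For $\epsilon=\pm1$ let $m\subset T^2$ be a simple closed curve in the class
\[
\mu_1+\epsilon\lambda_1=\epsilon(\mu_2+\epsilon\lambda_2),
\]
and put $\T=m\times S^1\subset X$. This torus contains $\gamma$, so $(X,\T)$ is a pair.

\begin{lem}\label{top}
The surgeries on $\T$ have the following descriptions.
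\begin{enumerate}
\item[\upshape(i)] $X^0$ is the union of $E_1$ and $E_2$ by a map which preserves $m$ and $\gamma$ and takes $\lambda_2$ to $\pm\lambda_1$.
\item[\upshape(ii)] One of $X(1)$ and $X(-1)$ is a fiber sum $X_1(\epsilon)\#_\gamma X_2(\epsilon)$.
\end{enumerate}
\end{lem}

\begin{proof}
All the surgeries used here are $S^1$ times surgeries on the knot $m\subset T^2\times[-1,1]$. Let $\mu$ be the meridian of $m$, and let $m'$ be a parallel copy of $m$ in $T^2$.

Surgery with slope $m'\pm\mu$ amounts to cutting along $T^2$ and regluing by one of the two Dehn twists about $m$ \cite{Lic}. One of these twists takes $\lambda_2=\mu_1$ to $\mu_1-m=-\epsilon\lambda_1$. The resulting $4$-manifold has $b_1=2$, so the slope used is null-homologous in the exterior of $\T$. It is therefore $\pm\lambda$. This proves (i), and shows that $m'=\pm\mu\pm\lambda$.

Consequently surgery with slope $m'$ gives $X(1)$ or $X(-1)$. This surgery amounts to cutting along $T^2$, attaching a $3$-dimensional $2$-handle to each side along $m$, and identifying the two resulting spheres. The union of $E_i$ with $S^1$ times its handle is $E_i(m)=X_i(\epsilon)$ with a copy of $S^1\times D^3$ removed. The core of this copy is homologous to $\gamma$. This proves (ii).
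\end{proof}

\begin{lem}\label{add}
For either value of $\epsilon$ we have $p_\T(1)=p_{\T_1}(1)+p_{\T_2}(1)$.
\end{lem}

\begin{proof}
In each of $X^0$, $X_1^0$ and $X_2^0$, the class of $F$ is that of $m\times S^1$ up to sign. Orient $F$ accordingly and choose $\varpi$ with $\varpi[F]=1$. Since $F$ generates $H_2(E_i)$, this determines the restriction of $\varpi$ to $E_i$. For the same reason, all series in Theorem \ref{product} are series in $x=\PD[F]$, with $z=x^2$. By that theorem, \eqref{rational} and Lemma \ref{top}(i),
\[
p_{\T_i}+w=\pm\SW_{E_i}\cdot\frac{x}{1-x^2},\qquad p_\T+w=\pm\SW_{E_1}\cdot\SW_{E_2}.
\]
Hence $(p_\T+w)\,w=\pm(p_{\T_1}+w)(p_{\T_2}+w)$. Comparing the poles of order four at $z=1$ shows that the sign is $+$. Thus
\[
p_\T=p_{\T_1}+p_{\T_2}+p_{\T_1}p_{\T_2}/w,
\]
and $1/w$ vanishes at $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
Put $d=\lsw(X)-\lsw(X_1)-\lsw(X_2)$ and $p_i=p_{\T_i}(1)$. Let $s_i=\pm p_i$ be the integer given by Theorem \ref{surgery} for $(X_i,\T_i)$. By Theorem \ref{curves},
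\[
\lsw(X)-\lsw\bigl(X_1(\epsilon)\#_\gamma X_2(\epsilon)\bigr)=d-\epsilon(s_1+s_2).
\]
By Lemma \ref{top}(ii), Theorem \ref{surgery} and Lemma \ref{add}, the left side is $\pm(p_1+p_2)$. Using both values of $\epsilon$, we obtain
\[
|d-(s_1+s_2)|=|d+(s_1+s_2)|=|p_1+p_2| .
\]
In particular, for any two pairs,
\begin{equation}\label{generic}
s_1+s_2\ne0\quad\Longrightarrow\quad d=0\ \text{ and }\ |s_1+s_2|=|p_1+p_2| .
\end{equation}

If $s_1+s_2=0$, then $|p_1|=|p_2|$ and $|d|=|p_1+p_2|$. So $d=0$ unless $p_1=p_2\ne0$, and it remains to exclude this case. Take $(X,\T)$ as a third pair. It has $p_3=2p_1$, so $|s_3|=2|s_1|=2|s_2|\neq0$. We may therefore apply \eqref{generic} to the pairs $1,3$ and to the pairs $2,3$, which gives
\[
|s_3+s_1|=3|p_1|=|s_3+s_2|=|s_3-s_1| .
\]
This forces $s_1s_3=0$, a contradiction.
\end{proof}

\begin{exm}
Let $X_i=S^1\times Y_i$ and $\T_i=S^1\times K_i$, for knots $K_i$ in homology spheres $Y_i$. By Meng-Taubes \cite{MT}, $1+p_{\T_i}/w$ is the symmetrized Alexander polynomial $\Delta_{K_i}$, so $p_{\T_i}(1)=\frac12\Delta_{K_i}''(1)$. The identity in the proof of Lemma \ref{add} becomes $\Delta_m=\Delta_{K_1}\Delta_{K_2}$. In this case the present section derives the splicing formula for Casson's invariant from its surgery and connected sum formulae.
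\end{exm}

\end{document}
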